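\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mint}{M^{\mathrm{int}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Semilinear Schr\"odinger equations at large frequency]{An elementary proof of uniqueness in an inverse problem for semilinear Schr\"odinger equations at large frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk, Ma, Sahoo, Salo and St-Amant proved that the coefficient of a cubic nonlinearity on a compact Riemannian manifold is determined by the Dirichlet--to--Neumann map at one large frequency outside a set of small measure, under a condition on pairs of geodesics. We give a short, self-contained proof of their theorem. A sign argument replaces both stationary phase and boundary determination. It needs only crude information on Gaussian beams, which we derive from linear ordinary differential equations and basic facts about the Dirichlet problem. The same argument gives their second uniqueness theorem, with a uniform frequency threshold, under a weaker geometric hypothesis.
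\end{abstract}

\maketitle

\section{Introduction and statement of results}

In the anisotropic Calder\'on problem, which goes back to \cite{Calderon}, the coefficients of an elliptic equation on a compact Riemannian manifold are to be found from boundary measurements of its solutions. In dimensions $n\ge 3$, the method of complex geometric optics applies to manifolds with a conformal product structure and an injective transversal ray transform \cite{DKSU, DKLS}. For semilinear equations the assumption on the ray transform can be dropped \cite{FO, LLLS}, and for linear equations at a large fixed frequency the product structure can be dropped \cite{UW, MSS, StAmant}. Krupchyk, Ma, Sahoo, Salo and St-Amant \cite{KMSSS} showed that for a cubic equation at a large fixed frequency one can do without both, and can also allow trapped geodesics. Our aim is to give a simpler proof of their theorem.

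Since then, uniqueness for linear equations on general smooth manifolds of dimension $n\ge 3$ has been announced, in \cite{OpenAI} for smooth metrics and in \cite{CJLT} for smooth real potentials. Density of products of solutions for real analytic metrics is obtained in \cite{BLU}. These results do not cover the present setting of a smooth metric and a H\"older continuous coefficient, and we do not use them.

Throughout, $(M,g)$ is a smooth compact Riemannian manifold of dimension $n\ge 2$ with smooth boundary, $\Mint=M\setminus\p M$, and $\nu$ is the outer unit normal. We fix $0<\alpha<1$, and functions may be complex valued. For $q\in C^{0,\alpha}(M)$ and $\lambda\ge 1$, consider
\begin{equation}
\label{eq_problem}
\begin{cases}
-\Delta_g u-\lambda^2u+qu^3=0 & \text{in } \Mint,\\
u=f & \text{on } \p M,
\end{cases}
\end{equation}
under the assumption
\begin{itemize}
\item[(A)] $\lambda^2$ lies outside the Dirichlet spectrum of $-\Delta_g$.
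\end{itemize}
By Schauder theory \cite[Chapter 6]{GT}, the map $u\mapsto((-\Delta_g-\lambda^2)u,u|_{\p M})$ is then an isomorphism from $C^{2,\alpha}(M)$ onto $C^{0,\alpha}(M)\times C^{2,\alpha}(\p M)$. The inverse function theorem therefore gives, for small $f\in C^{2,\alpha}(\p M)$, a unique small solution $u_f\in C^{2,\alpha}(M)$ of \eqref{eq_problem}. It also shows that $f\mapsto u_f$ is differentiable at $0$, the derivative being the solution operator of the linear problem. The Dirichlet--to--Neumann map is
\[
\Lambda_q^\lambda f=\p_\nu u_f|_{\p M},
\]
and two such maps are called equal if they agree for all sufficiently small $f$.

A unit speed geodesic $\gamma:[T_-,T_+]\to M$ is \emph{non-tangential} if it meets $\p M$ transversally at the times $T_\pm$ and stays in $\Mint$ in between. The geometric condition of \cite{KMSSS} at a point $x_0\in\Mint$ reads:
\begin{itemize}
\item[(H)] some pair of non-tangential geodesics has $x_0$ as its only common point, and each of the two visits $x_0$ exactly once.
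\end{itemize}

The theorem to be proved is \cite[Theorem 1.1]{KMSSS}. We write $|J|$ for the Lebesgue measure of $J$.

\begin{thm}
\label{thm_main}
Suppose that \emph{(H)} holds at every point of $\Mint$, and let $\delta>0$. There is a set $J=J(M,g,\delta)\subset[1,\infty)$ with $|J|\le\delta$ and with the following properties. Every $\lambda\in[1,\infty)\setminus J$ satisfies \emph{(A)}. For $q_1,q_2\in C^{0,\alpha}(M)$ there is $\lambda_0=\lambda_0(M,g,\delta,q_1-q_2)\ge 1$ such that the equality $\Lambda_{q_1}^\lambda=\Lambda_{q_2}^\lambda$ at a single frequency $\lambda\in[\lambda_0,\infty)\setminus J$ implies $q_1=q_2$.
\end{thm}

With a few more lines, the proof gives a threshold $\lambda_0$ that is uniform over the classes of admissible perturbations used in \cite{KMSSS},
\[
\mathcal{A}(B)=\{p\in C^{0,\alpha}(M):\|p\|_{C^{0,\alpha}(M)}\le B\|p\|_{L^\infty(M)}\},\quad B>0.
\]
The H\"older norm is taken with respect to the Riemannian distance $d$.

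\begin{thm}
\label{thm_uniform}
Suppose only that \emph{(H)} holds on a dense subset of $\Mint$, and let $B>0$. Then the conclusion of Theorem \ref{thm_main} holds with the same $J$, and one threshold $\lambda_0=\lambda_0(M,g,\delta,\alpha,B)$ serves for all $q_1,q_2\in C^{0,\alpha}(M)$ with $q_1-q_2\in\mathcal{A}(B)$.
\end{thm}

\begin{rem}
Theorem \ref{thm_uniform} contains \cite[Theorem 1.8]{KMSSS}. The hypothesis \emph{(H1)} of that result asks, at almost every $x_0$, for non-tangential geodesics with $\gamma(t_0)=\eta(\tau_0)=x_0$ and with uniform bounds on their lengths and angle, such that
\[
\max(|t-t_0|,|\tau-\tau_0|)\le c_0\,d(\gamma(t),\eta(\tau))
\]
whenever the distance on the right is below a fixed constant. The case of distance zero already gives \emph{(H)} at $x_0$.
\end{rem}

We now describe the proof and its debts to earlier work. The general plan is that of \cite{KMSSS}. Higher order linearization \cite{FO, LLLS} shows that $p=q_1-q_2$ is orthogonal to $|uw|^2$ for all solutions $u,w$ of the Helmholtz equation. As in \cite{LLLS}, one takes for $u$ and $w$ two Gaussian beams crossing at $x_0$. To make them exact solutions, one discards the frequencies close to the spectrum, an idea that \cite{KMSSS} adapted from \cite{LSW}. There are three simplifications.

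First, we do not compute the asymptotics of $\int_M p|uw|^2\,dV_g$. After normalization, $\re p\ge 1/2$ on a nonempty open set $U$, and we let the beams cross anywhere in $U$. A ball of radius $1/\lambda$ about the crossing contributes at least $c\lambda^{-n}$ to the real part of the integral, the rest of $U$ contributes with the same sign, and $M\setminus U$ contributes $\cO(\lambda^{-2n})$. This replaces the stationary phase lemma and the boundary determination of \cite[Appendices A and B]{KMSSS}. Since finitely many sets $U$ suffice for all of $\mathcal{A}(B)$, it also replaces the uniform beams of \cite{MSS} and the analysis of constants in \cite[Section 4]{KMSSS}. Sign arguments with concentrating solutions are familiar from \cite{KV, Gebauer}, and a direct lower bound is used in place of stationary phase, for a different high frequency problem, in \cite{CKSU}.

Second, the sign argument uses only that a beam is bounded, is small away from its geodesic, and is not small near $x_0$. A quadratic phase is enough for this, and all the amplitudes then come from one linear ordinary differential equation. We can therefore include the whole construction, which \cite{KMSSS} quotes from the literature. The rescaling we use is the classical parabolic equation method of Babich and Lazutkin, see \cite{BB} and also \cite{Zelditch}. Self-intersections are handled by summing over the preimages of a single map.

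Third, we correct the beam by solving the Dirichlet problem on $M$ itself, and we estimate the correction in the maximum norm by the resolvent identity. This takes the place of the dyadic decomposition, the semiclassical pseudodifferential calculus and the solvability argument in \cite[Section 2]{KMSSS}. The resulting power of $\lambda$ is larger than the one there, but any power will do.

Section \ref{sec_resolvent} constructs $J$ and proves the resolvent bound. Theorem \ref{thm_main} is proved in Section \ref{sec_main} and Theorem \ref{thm_uniform} in Section \ref{sec_uniform}. The proofs rely on textbook results only.

\section{A polynomial estimate for the Dirichlet resolvent in the maximum norm}
\label{sec_resolvent}

Let $0\le\mu_1\le\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta_g$, and let $(\phi_j)$ be a corresponding orthonormal basis of real eigenfunctions. Let $G=(1-\Delta_g)^{-1}$, with Dirichlet boundary condition. For $f\in C^\infty(M)$ we have
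\begin{equation}
\label{eq_G}
\|Gf\|_{L^\infty}\le\|f\|_{L^\infty},\qquad \|G^nf\|_{L^\infty}\le C\|f\|_{L^2}.
\end{equation}
The first bound is the maximum principle. The second holds because $G:H^k\to H^{k+2}$ is bounded for all integers $k\ge0$, see \cite[Theorem 8.13]{GT}, and $H^{2n}\subset C(M)$.

\begin{prop}
\label{prop_resolvent}
For every $\delta>0$ there are a set $J\subset[1,\infty)$ with $|J|\le\delta$ and a constant $C$, both depending only on $(M,g,\delta)$, such that each $\lambda\in[1,\infty)\setminus J$ satisfies \emph{(A)} and
\begin{equation}
\label{eq_resolvent}
\|r\|_{L^\infty}\le C\lambda^{6n}\|(\Delta_g+\lambda^2)r\|_{L^\infty}
\end{equation}
for all $r\in C^\infty(M)$ with $r|_{\p M}=0$.
\end{prop}

\begin{proof}
By \eqref{eq_G}, the functional $f\mapsto G^nf(x)$ has norm at most $C$ on $L^2(M)$, so $\sum_j(1+\mu_j)^{-2n}\phi_j(x)^2\le C^2$. Integrating in $x$ shows that $\sum_j(1+\mu_j)^{-2n}$ is finite. Choose $0<c\le1$ with $c\sum_j(1+\mu_j)^{-2n}\le\delta$, and put
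\[
J=\bigcup_j\big\{\lambda\ge1:|\lambda^2-\mu_j|<c(1+\mu_j)^{-2n}\big\}.
\]
The $j$th set has length at most $c(1+\mu_j)^{-2n}$, and hence $|J|\le\delta$.

Let $\lambda\in[1,\infty)\setminus J$. For each $j$, either $|\lambda^2-\mu_j|\ge1$ or $1+\mu_j\le3\lambda^2$, and in both cases $|\lambda^2-\mu_j|\ge c(3\lambda^2)^{-2n}$. Thus (A) holds, and with $f=(-\Delta_g-\lambda^2)r$ the eigenfunction expansion gives
\[
\|r\|_{L^2}\le C\lambda^{4n}\|f\|_{L^2}.
\]
Iterating the identity $r=Gf+(1+\lambda^2)Gr$, we find
\[
r=\sum_{k=0}^{n-1}(1+\lambda^2)^kG^{k+1}f+(1+\lambda^2)^nG^nr.
\]
By \eqref{eq_G}, $\|r\|_{L^\infty}\le C\lambda^{2n}(\|f\|_{L^\infty}+\|r\|_{L^2})$, and \eqref{eq_resolvent} follows.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_main}

We fix $\delta>0$ and the set $J$ of Proposition \ref{prop_resolvent}. We write $B_\rho(x)$ for the open ball in $M$ with center $x$ and radius $\rho$, and
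\[
\cS_\lambda=\{u\in C^\infty(M):(\Delta_g+\lambda^2)u=0\}.
\]

\subsection{Gaussian beam solutions to the Helmholtz equation}

We begin with the model equation that appears after rescaling around a geodesic. Let $I$ be a compact interval with $0$ in its interior, let $K(t)$ be a real symmetric $(n-1)\times(n-1)$ matrix depending smoothly on $t\in I$, and set
\begin{equation}
\label{eq_L0}
L_0=2i\p_t+\Delta_z-K(t)z\cdot z,\qquad (t,z)\in I\times\R^{n-1}.
\end{equation}

\begin{lem}
\label{lem_model}
There is a smooth complex symmetric matrix $H(t)$, $t\in I$, with $\im H(t)>0$, for which the following holds. Let $\cV$ be the space of functions
\[
Q(t,z)e^{\frac i2H(t)z\cdot z},
\]
where $Q$ is a polynomial in $z$ with coefficients in $C^\infty(I)$. Then for every $f\in\cV$ there is $a\in\cV$ with $L_0a=f$ and $a(0,0)=1$.
\end{lem}

\begin{proof}
We obtain $H$ in the standard way, cf.\ \cite[Lemma 2.56]{KKL}. Let the matrix $Y$ solve $Y''+KY=0$ with $Y(0)=\mathrm{Id}$ and $Y'(0)=i\,\mathrm{Id}$. Then
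\[
Y^TY'-(Y')^TY=0,\qquad Y^*Y'-(Y')^*Y=2i\,\mathrm{Id},
\]
since the left hand sides have zero derivative. If $Y(t)\xi=0$, the second identity gives $2i|\xi|^2=0$, so $Y(t)$ is invertible. Put $H=Y'Y^{-1}$. The two identities say that $H=H^T$ and $\im H=(YY^*)^{-1}>0$, and differentiation gives $H'+H^2+K=0$. By this last equation,
\[
L_0\big(Qe^{\frac i2Hz\cdot z}\big)=\big(2i\p_tQ+\Delta_zQ+2iHz\cdot\nabla_zQ+i(\tr H)Q\big)e^{\frac i2Hz\cdot z}.
\]
No term on the right raises the degree of $Q$ in $z$. If the polynomial factor of $f$ has degree at most $D$, then $L_0a=f$ is thus a linear ordinary differential equation in the finite dimensional space of polynomials of degree at most $D$. We solve it on $I$ with $Q(0,\cdot)=1$.
\end{proof}

The space $\cV$ is preserved by $\p_t$ and $\p_{z_k}$, and by multiplication by $z_k$ and by smooth functions of $t$. Each of its elements is $\cO(e^{-c|z|^2})$ on $I\times\R^{n-1}$, for some $c>0$.

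\begin{prop}
\label{prop_beams}
Let $\gamma:[T_-,T_+]\to M$ be a non-tangential geodesic that visits $x_0\in\Mint$ exactly once. There are $u_\lambda\in\cS_\lambda$, $\lambda\in[1,\infty)\setminus J$, such that, as $\lambda\to\infty$,
\begin{itemize}
\item[(i)] $u_\lambda=\cO(1)$ uniformly on $M$;
\item[(ii)] $u_\lambda=\cO(\lambda^{-n})$ uniformly on each compact set $E\subset M$ disjoint from $\gamma$;
\item[(iii)] $|u_\lambda|=1+o(1)$ uniformly on $B_{1/\lambda}(x_0)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. Fermi coordinates.} We may assume that $\gamma(0)=x_0$. Embed $(M,g)$ in a closed manifold of the same dimension. By transversality, $\gamma$ extends to a compact interval $I$, containing $[T_-,T_+]$ in its interior, with
\begin{equation}
\label{eq_exit}
\gamma(t)\notin M\quad\text{for } t\in I\setminus[T_-,T_+].
\end{equation}
Complete $\dot\gamma$ to a parallel orthonormal frame $\dot\gamma,e_1,\dots,e_{n-1}$, and let
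\[
F(t,y)=\exp_{\gamma(t)}\Big(\sum_{k=1}^{n-1}y_ke_k(t)\Big),\qquad (t,y)\in X=I\times\{|y|\le\rho\}.
\]
For small $\rho>0$, the differential of $F$ is invertible throughout $X$. We give $X$ the pulled back metric, still denoted by $g$, so that $F$ is a local isometry. It need not be injective.

On the axis $\{y=0\}$ we have $g_{jk}=\delta_{jk}$. The Christoffel symbols vanish there, because the frame is parallel and the curves $s\mapsto(t,sy)$ are geodesics. With the index $0$ standing for $t$, it follows that
\[
\Delta_g=\sum_{j,k=0}^{n-1}g^{jk}\p_j\p_k+\sum_{j=0}^{n-1}b^j\p_j,\qquad g^{jk}=\delta^{jk}+\cO(|y|^2),\quad b^j=\cO(|y|).
\]
Define the real symmetric matrix $K(t)$ by $g^{00}=1+K(t)y\cdot y+\cO(|y|^3)$.

\smallskip
\emph{Step 2. An approximate solution on $X$.} We have
\[
\lambda^{-1}e^{-i\lambda t}(\Delta_g+\lambda^2)e^{i\lambda t}
=\lambda(1-g^{00})+2i\sum_{k=0}^{n-1}g^{0k}\p_k+ib^0+\lambda^{-1}\Delta_g.
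\]
Put $\varepsilon=\lambda^{-1/2}$ and $y=\varepsilon z$, and let $P_\varepsilon$ be this operator written in the variables $(t,z)$. As $\varepsilon\to0$, the four terms on the right tend coefficientwise to $-Kz\cdot z$, $2i\p_t$, $0$ and $\Delta_z$, respectively. Each coefficient of $P_\varepsilon$ is a finite sum of terms $\varepsilon^l\beta(t,\varepsilon z)$ with $\beta\in C^\infty(X)$ and an integer $|l|\le2$. Taylor's formula in $y$ therefore gives, with $m=14n+2$,
\[
P_\varepsilon=\sum_{j=0}^{m-1}\varepsilon^jL_j+\varepsilon^mR_\varepsilon\qquad\text{for } |\varepsilon z|\le\rho.
\]
Here $L_0$ is the operator \eqref{eq_L0}. The differential operators $L_j$ have coefficients that are polynomial in $z$ and smooth in $t$, so they preserve $\cV$. The differential operator $R_\varepsilon$ has order at most two, and its coefficients are $\cO((1+|z|)^{m+2})$ uniformly in $0<\varepsilon\le1$.

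By Lemma \ref{lem_model}, we can choose $a_0,\dots,a_{m-1}\in\cV$ successively so that
\[
L_0a_0=0,\qquad a_0(0,0)=1,\qquad L_0a_k=-\sum_{j=1}^kL_ja_{k-j}\quad(1\le k<m).
\]
Then
\[
P_\varepsilon\sum_{k<m}\varepsilon^ka_k=\sum_{\substack{j,k<m\\ j+k\ge m}}\varepsilon^{j+k}L_ja_k+\varepsilon^m\sum_{k<m}\varepsilon^kR_\varepsilon a_k=\cO(\varepsilon^m)
\]
uniformly, since Gaussian decay absorbs the powers of $|z|$. As $\lambda\varepsilon^m=\lambda^{-7n}$, the function
\[
W(t,y)=e^{i\lambda t}\sum_{k<m}\varepsilon^ka_k(t,y/\varepsilon)
\]
satisfies, uniformly on $X$,
\begin{equation}
\label{eq_W}
(\Delta_g+\lambda^2)W=\cO(\lambda^{-7n}),\qquad |W|+\lambda^{-1}|dW|\le Ce^{-c\lambda|y|^2}.
\end{equation}
In particular, $W$ and $dW$ are exponentially small in $\lambda$ on every compact subset of $X$ that misses the axis.

\smallskip
\emph{Step 3. Passage to $M$.} The set $F^{-1}(x_0)$ is finite and meets the axis only at the origin. Choose $\chi\in C_0^\infty(X^{\mathrm{int}})$, equal to $1$ near $[T_-,T_+]\times\{0\}$, whose support contains no point of $F^{-1}(x_0)$ other than the origin. Define
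\[
v(x)=\sum_{(t,y)\in F^{-1}(x)}(\chi W)(t,y),\qquad x\in M.
\]
Finitely many open sets on which $F$ is injective cover $\supp\chi$. A subordinate partition of unity shows that $v$ is smooth, that the number of contributing terms is bounded independently of $x$ and $\lambda$, and that $\Delta_g$ may be applied term by term. Now
\[
(\Delta_g+\lambda^2)(\chi W)=\chi(\Delta_g+\lambda^2)W+[\Delta_g,\chi]W.
\]
By \eqref{eq_exit}, the compact set $\supp(d\chi)\cap F^{-1}(M)$ misses the axis. Hence \eqref{eq_W} yields
\begin{equation}
\label{eq_v}
\|(\Delta_g+\lambda^2)v\|_{L^\infty(M)}=\cO(\lambda^{-7n}).
\end{equation}

The function $v$ satisfies (i) by \eqref{eq_W}. It satisfies (ii) because $F^{-1}(E)$ is compact and misses the axis. For (iii), compactness of $\supp\chi$ shows that each $x$ close enough to $x_0$ has just one preimage $(t,y)$ in $\supp\chi$, namely the one given by the local inverse of $F$ at the origin. For $x\in B_{1/\lambda}(x_0)$ and large $\lambda$ we then have $(t,y)=\cO(\varepsilon^2)$, so that $\chi(t,y)=1$ and
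\[
|v(x)|=|a_0(t,y/\varepsilon)|+\cO(\varepsilon)=1+\cO(\varepsilon).
\]

\smallskip
\emph{Step 4. The exact solution.} For $\lambda\notin J$, condition (A) allows us to define $u_\lambda\in\cS_\lambda$ by $u_\lambda|_{\p M}=v|_{\p M}$. Applying \eqref{eq_resolvent} to $u_\lambda-v$ and using \eqref{eq_v}, we get $\|u_\lambda-v\|_{L^\infty}=\cO(\lambda^{-n})$. Thus $u_\lambda$ inherits (i)--(iii) from $v$.
\end{proof}

\subsection{Main part of the proof of Theorem \ref{thm_main}}

The boundary data enter only through the following identity.

\begin{lem}
\label{lem_identity}
If \emph{(A)} holds and $\Lambda_{q_1}^\lambda=\Lambda_{q_2}^\lambda$, then
\[
\int_M(q_1-q_2)|uw|^2\,dV_g=0\qquad\text{for all } u,w\in\cS_\lambda.
\]
\end{lem}

\begin{proof}
Let $u\in\cS_\lambda$ be real. For small real $s$, let $u_{j,s}$ be the small solution of \eqref{eq_problem} with $q=q_j$ and $f=su|_{\p M}$. Then $u_{j,s}/s\to u$ uniformly as $s\to0$. The difference $u_{1,s}-u_{2,s}$ has zero Cauchy data, so Green's formula gives
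\[
0=\int_Mu\,(\Delta_g+\lambda^2)(u_{1,s}-u_{2,s})\,dV_g=\int_Mu\,(q_1u_{1,s}^3-q_2u_{2,s}^3)\,dV_g.
\]
Dividing by $s^3$ and letting $s\to0$, we obtain $\int_M(q_1-q_2)u^4\,dV_g=0$. Replace $u$ by $u+\tau w$, with $\tau\in\R$ and $w\in\cS_\lambda$ real. The coefficient of $\tau^2$ gives the claim for real $u$ and $w$. The general case follows, since $|u|^2=(\re u)^2+(\im u)^2$ and $\cS_\lambda$ is closed under taking real and imaginary parts.
\end{proof}

Next comes the sign argument. Its threshold does not depend on $p$.

\begin{lem}
\label{lem_sign}
Let $U\subset M$ be an open set containing a point $x_0\in\Mint$ at which \emph{(H)} holds. There is $\lambda_U\ge1$, depending only on $(M,g,\delta,U)$, such that for every $\lambda\in[\lambda_U,\infty)\setminus J$ one can find $u,w\in\cS_\lambda$ with
\[
\re\int_Mp\,|uw|^2\,dV_g>0
\]
for all $p\in C(M)$ satisfying $|p|\le1$ on $M$ and $\re p\ge1/2$ on $U$.
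\end{lem}

\begin{proof}
Let $u$ and $w$ be the solutions that Proposition \ref{prop_beams} attaches to the two geodesics in (H). Every point of the compact set $M\setminus U$ has a compact neighborhood that misses one of these geodesics. By (i) and (ii), $uw=\cO(\lambda^{-n})$ uniformly on $M\setminus U$. For large $\lambda$, the ball $B_{1/\lambda}(x_0)$ lies in $U$, and $|uw|\ge1/2$ on it by (iii). Therefore
\[
\re\int_Mp\,|uw|^2\,dV_g\ge\frac12\int_{B_{1/\lambda}(x_0)}|uw|^2\,dV_g-\int_{M\setminus U}|uw|^2\,dV_g
\ge c\lambda^{-n}-C\lambda^{-2n},
\]
with $c,C>0$ independent of $p$ and $\lambda$. The right hand side is positive for large $\lambda$.
\end{proof}

We can now prove Theorem \ref{thm_main}. If $q_1=q_2$, take $\lambda_0=1$. Otherwise, let $x_*\in M$ be a maximum point of $|q_1-q_2|$, and put
\begin{equation}
\label{eq_p}
p=\frac{q_1-q_2}{(q_1-q_2)(x_*)},\qquad\text{so that}\quad |p|\le1,\quad p(x_*)=1.
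\end{equation}
The set $U=\{\re p>1/2\}$ is open and nonempty. It therefore contains a point of $\Mint$, and (H) holds there. Set $\lambda_0=\lambda_U$, which depends only on $M$, $g$, $\delta$ and $q_1-q_2$. For every $\lambda\in[\lambda_0,\infty)\setminus J$, Lemma \ref{lem_sign} provides $u,w\in\cS_\lambda$ with $\int_M(q_1-q_2)|uw|^2\,dV_g\ne0$. By Lemma \ref{lem_identity}, $\Lambda_{q_1}^\lambda\ne\Lambda_{q_2}^\lambda$. \qed

\section{Proof of Theorem \ref{thm_uniform}}
\label{sec_uniform}

Choose $\sigma>0$ with $B(2\sigma)^\alpha\le1/2$. By density and compactness, $M$ is covered by finitely many balls $U_1,\dots,U_N$ of radius $\sigma$ whose centers satisfy (H). Put
\[
\lambda_0=\max_{1\le k\le N}\lambda_{U_k},
\]
which depends only on $M$, $g$, $\delta$, $\alpha$ and $B$.

Suppose that $0\ne q_1-q_2\in\mathcal{A}(B)$, and define $x_*$ and $p$ as in \eqref{eq_p}. Then $\|p\|_{C^{0,\alpha}(M)}\le B$. On a ball $U_k$ containing $x_*$ we have $|p-1|\le B(2\sigma)^\alpha\le1/2$, and hence $\re p\ge1/2$. Lemmas \ref{lem_sign} and \ref{lem_identity} now give $\Lambda_{q_1}^\lambda\ne\Lambda_{q_2}^\lambda$ for every $\lambda\in[\lambda_0,\infty)\setminus J$. \qed

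\end{document}
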